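\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An Elementary Proof of the Optimal High-SNR Training Design for Multiuser MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the high-SNR optimality theorem of Yuan, Fan, and Zhang for training-based multiuser multiple-input multiple-output (MIMO) systems. With $K$ users and $\alpha T$ pilot symbols, the theorem states that it is asymptotically optimal to serve the $m=\min\{K,\alpha T\}$ strongest users, with orthogonal pilots and a common, explicit power split. The original proof uses majorization theory, a convex program, and a limiting singular value decomposition. Ours completes one square, which merges the power constraints into a single linear inequality, and then applies $\log u\le u-1$. It bounds the gap to the optimum at every SNR, uniformly over all pilots and powers. We also show that the design is asymptotically unique. The original argument implicitly assumes at least $m$ receive antennas. With fewer antennas, we prove that the pilot design remains asymptotically optimal, while the power split does so if and only if the $m$ strongest users have equal large-scale fading.
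\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{oherent} reception in a multiple-input multiple-output (MIMO) system relies on a channel estimate, and the pilots that produce this estimate consume time and energy that could have carried data. For a point-to-point link, this tradeoff was analyzed by Zheng and Tse \cite{ZT} and by Hassibi and Hochwald \cite{HH}. The multiuser uplink is harder, because each user has its own path loss and its own energy budget, and because the users may outnumber the pilot symbols.

Yuan, Fan, and Zhang \cite{YFZ} studied this uplink problem for $K$ users, $N$ receive antennas, and $\alpha T$ pilot symbols in each block of length $T$. Their main result \cite[Theorem 4]{YFZ} identifies the optimal design at high signal-to-noise ratio (SNR). The $m=\min\{K,\alpha T\}$ strongest users send orthogonal pilots and divide their energy between pilots and data in a common ratio, and the other users stay silent.

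The proof in \cite{YFZ}, which is the only one we know of, optimizes the variables in stages. It relaxes the pilot constraints and solves the relaxed problem by majorization and Schur-concavity (Theorems 1 and 2 there). It then approximates the throughput at high SNR and solves the Karush--Kuhn--Tucker conditions for the powers (Theorem 3). Finally, it excludes designs with more than $\alpha T$ active users through a limiting singular value decomposition, for pilot matrices whose shape does not depend on the SNR (Appendix E).

In this paper, we bound pilots, powers, and user selection together. Whatever the pilots, the throughput is bounded in terms of the $m$ largest received data powers. A completed square shows that these powers, suitably normalized, have average at most one. A tangent bound on the log-determinant then gives an upper bound that the design of \cite{YFZ} attains in the limit. The entire proof consists of Lemmas \ref{lem:relax} and \ref{lem:lower} and Theorems \ref{thm:upper} and \ref{thm:main}. It solves no optimization problem, does not distinguish $K\le\alpha T$ from $K>\alpha T$, and uses no result of \cite{YFZ}. It also covers competing designs that vary arbitrarily with the SNR.

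One point in the statement needs care. Theorem 4 of \cite{YFZ} places no condition on $N$, but its proof uses $\log|\mathbf{G}^\dagger\mathbf{G}|$ for an $N\times m$ matrix $\mathbf{G}$, which is finite only if $N\ge m$. We show that the stated power split is in general not optimal for $N<m$. We prove the theorem in exactly those cases in which it is true, and we prove the optimality of its pilot design for every $N$.

\subsection{Other Related Work}
The throughput expression comes from the worst-case noise argument of \cite{Medard,HH}. For equal channel gains, the square-root power split and the constant $\kappa$ below appear in \cite{HH}. Lu and Wang \cite{LW} carried them over to the uplink with orthogonal pilots, and showed that silencing surplus users attains the optimal degrees of freedom. Scarlett et al.\ \cite{SED} optimized the number of trained users for a single-antenna receiver. Wennemo et al.\ \cite{WSB} found that correlated pilots can outperform orthogonal ones in a different setting, with correlated fading and maximum-ratio combining.

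Several of our ingredients are known. The eigenvalue form \eqref{eq:R} is used in \cite{YFZ}. The bound \eqref{eq:CS} on the estimation error is classical, and it also underlies \cite[Theorem 1]{YFZ}. The tangent bound on the log-determinant is the standard optimality certificate for $D$-optimal experiments \cite{KW}. Our contribution is the reduction to the linear inequality \eqref{eq:simplex}, which lets these facts replace the staged optimization.

\subsection{Organization}
Section \ref{sec:pre} sets up the model. Section \ref{sec:upper} proves the upper bound, and Section \ref{sec:lower} matches it to obtain the main theorem. Section \ref{sec:few} treats $N<m$, and Section \ref{sec:con} concludes. The appendices prove two supplementary results on which the main theorem does not depend.

\subsection{Notation}
We write $(\cdot)^\dagger$ for the conjugate transpose, $|\cdot|$ for the determinant of a matrix, and $\mathbf{A}\preceq\mathbf{B}$ when $\mathbf{B}-\mathbf{A}$ is positive semidefinite. Logarithms are natural; another base only rescales the throughput.

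\section{Preliminaries}\label{sec:pre}
\subsection{System Model}
We use the model of \cite{YFZ}, with the noise power normalized to one. In a block of $T$ symbols, the receiver observes
\begin{equation}
\mathbf{Y}=\mathbf{HDX}+\mathbf{W}.
\end{equation}
The entries of $\mathbf{H}\in\mathbb{C}^{N\times K}$ and $\mathbf{W}\in\mathbb{C}^{N\times T}$ are independent $\mathcal{CN}(0,1)$ variables. The known matrix $\mathbf{D}=\diag(d_1,\dots,d_K)$ describes the large-scale fading, with $d_1\ge\dots\ge d_K>0$. (A user with $d_k=0$ has no effect and is deleted.) Row $k$ of $\mathbf{X}$ is the signal of user $k$, whose average power is at most the SNR $\rho_0$. The numbers of pilot and data symbols are the positive integers $n$ and $\ell$, where
\begin{equation}
n=\alpha T,\qquad \ell=(1-\alpha)T,\qquad m=\min\{K,n\}.
\end{equation}

\subsection{Training Phase}
Row $k$ of the pilot matrix $\mathbf{X}_{\rm p}\in\mathbb{C}^{K\times n}$ has squared norm $n\gamma_k\rho_0$. Hence row $k$ of $\mathbf{A}=\mathbf{DX}_{\rm p}$ has squared norm
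\begin{equation}
p_k=n\gamma_k\rho_0d_k^2 .
\end{equation}
From $\mathbf{Y}_{\rm p}=\mathbf{HA}+\mathbf{W}_{\rm p}$, the receiver forms the minimum mean-square error estimate $\widehat{\mathbf{H}}=\mathbf{Y}_{\rm p}(\I+\mathbf{A}^\dagger\mathbf{A})^{-1}\mathbf{A}^\dagger$. Each row of the error has covariance
\begin{equation}
\mathbf{M}=\I-\mathbf{A}(\I+\mathbf{A}^\dagger\mathbf{A})^{-1}\mathbf{A}^\dagger=(\I+\mathbf{A}\mathbf{A}^\dagger)^{-1}.
\end{equation}
The rows of $\widehat{\mathbf{H}}$ are independent circularly symmetric Gaussian vectors with covariance $\I-\mathbf{M}$, which has rank at most $m$.

\subsection{Data Transmission Phase}
User $k$ sends data at power $\gamma_k'\rho_0$, subject to $\alpha\gamma_k+(1-\alpha)\gamma_k'\le1$. With $q_k=\gamma_k'\rho_0d_k^2$, this constraint reads
\begin{equation}\label{eq:budget}
p_k+\ell q_k\le E_k,\qquad E_k\triangleq T\rho_0d_k^2 .
\end{equation}
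Let $\mathbf{Q}=\diag(q_1,\dots,q_K)$. The equivalent noise power and the throughput are defined as
\begin{align}
\sigma^2&=1+\sum_{k=1}^K M_{kk}q_k,\label{eq:sigma}\\
R&=(1-\alpha)\,\E\log\bigl|\I+\sigma^{-2}\widehat{\mathbf{H}}\mathbf{Q}\widehat{\mathbf{H}}^\dagger\bigr|.
\end{align}

Let $\mathbf{G}$ be an $N\times m$ matrix with independent $\mathcal{CN}(0,1)$ entries. For $\mathbf{x}\in[0,\infty)^m$, put
\begin{equation}
F(\mathbf{x})=\E\log\bigl|\I+\mathbf{G}\diag(\mathbf{x})\mathbf{G}^\dagger\bigr|.
\end{equation}
The rows of $\widehat{\mathbf{H}}\mathbf{Q}^{1/2}$ have covariance $\mathbf{B}=\mathbf{Q}^{1/2}(\I-\mathbf{M})\mathbf{Q}^{1/2}$, which has rank at most $m$. Rotating them into an eigenbasis of $\mathbf{B}$ gives
\begin{equation}\label{eq:R}
R=(1-\alpha)F(\lambda_1/\sigma^2,\dots,\lambda_m/\sigma^2),
\end{equation}
where $\lambda_1,\dots,\lambda_m$ are the $m$ largest eigenvalues of $\mathbf{B}$.

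The function $F$ is symmetric and is nondecreasing in each argument. Moreover,
\begin{equation}\label{eq:scale}
F(c\mathbf{x})\ge F(\mathbf{x})+m\log c,\qquad 0<c\le1,
\end{equation}
because $1+cu\ge c(1+u)$ and $\mathbf{G}\diag(\mathbf{x})\mathbf{G}^\dagger$ has at most $m$ nonzero eigenvalues.

\subsection{Problem Statement}
Fix $N$, $K$, $T$, $\alpha$, and $\mathbf{D}$. A \emph{design} is a choice of $\mathbf{X}_{\rm p}$ and of nonnegative $\{\gamma_k\},\{\gamma_k'\}$ that meets the above constraints. Let $R^*$ be the supremum of $R$ over all designs at SNR $\rho_0$. A family of designs indexed by $\rho_0$ is \emph{asymptotically optimal} if $R^*-R\to0$ as $\rho_0\to\infty$.

\section{Throughput Upper Bound}\label{sec:upper}
In this section, we bound the throughput of an arbitrary design at an arbitrary SNR.

\subsection{Problem Relaxation}
Let $\mathcal{S}=\{k_1<\dots<k_m\}$ be a set of $m$ users with the largest values of $q_k$, and write
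\begin{equation}
x_i=\frac{q_{k_i}}{\sigma^2},\qquad t_k=\frac{q_k}{1+p_k}.
\end{equation}
The first lemma eliminates the pilot matrix.

\begin{lem}\label{lem:relax}
Every design satisfies
\begin{equation}
R\le(1-\alpha)F(\mathbf{x})\quad\text{and}\quad\sigma^2\ge1+\sum_{k\in\mathcal{S}}t_k .
\end{equation}
\end{lem}
\begin{IEEEproof}
Since $\mathbf{B}\preceq\mathbf{Q}$, the $i$th largest eigenvalue of $\mathbf{B}$ is at most the $i$th largest eigenvalue of $\mathbf{Q}$ (Weyl's monotonicity theorem \cite{HJ}). With \eqref{eq:R}, this gives the first claim. Next, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
1\le M_{kk}(\mathbf{M}^{-1})_{kk}=M_{kk}(1+p_k).
\end{equation}
Thus $M_{kk}q_k\ge t_k$, and the second claim follows from \eqref{eq:sigma}.
\end{IEEEproof}

\subsection{Elimination of $\{\gamma_k\}$ and $\{\gamma_k'\}$}
Define
\begin{equation}
\kappa=(\sqrt m+\sqrt\ell)^2,\qquad w_k=\frac{1+E_k}{\kappa},
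\end{equation}
and let $\mathbf{w}=(w_1,\dots,w_m)$ and $\mathbf{Z}=\mathbf{G}\diag(\mathbf{w})^{1/2}$. None of these depends on the design.

\begin{thm}\label{thm:upper}
Let $\delta=\E\tr(\I_m+\mathbf{Z}^\dagger\mathbf{Z})^{-1}$. Every design satisfies
\begin{equation}
R\le(1-\alpha)\bigl(F(\mathbf{w})+\delta\bigr).
\end{equation}
\end{thm}
\begin{IEEEproof}
Constraint \eqref{eq:budget} says that $(1+p_k)(1+\ell t_k)\le\kappa w_k$. Since $q_k=(1+p_k)t_k$, we get
\begin{equation}\label{eq:square}
\frac{q_k}{w_k}\le\frac{\kappa t_k}{1+\ell t_k}
=1+mt_k-\frac{(1-\sqrt{m\ell}\,t_k)^2}{1+\ell t_k}.
\end{equation}
Put $y_i=x_i/w_i$. As $k_i\ge i$, we have $w_{k_i}\le w_i$. Dropping the square in \eqref{eq:square} and using Lemma \ref{lem:relax}, we obtain
\begin{equation}\label{eq:simplex}
\sum_{i=1}^m y_i\le\frac1{\sigma^2}\sum_{k\in\mathcal{S}}\frac{q_k}{w_k}
\le\frac{m}{\sigma^2}\Bigl(1+\sum_{k\in\mathcal{S}}t_k\Bigr)\le m .
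\end{equation}

Now let $\mathbf{U}=\I+\mathbf{ZZ}^\dagger$ and $\mathbf{V}=\I+\mathbf{Z}\diag(\mathbf{y})\mathbf{Z}^\dagger$. Applying $\log u\le u-1$ to the eigenvalues of $\mathbf{U}^{-1}\mathbf{V}$, which are positive, gives
\begin{align*}
\log|\mathbf{V}|-\log|\mathbf{U}|&\le\tr\bigl(\mathbf{U}^{-1}(\mathbf{V}-\mathbf{U})\bigr)\\
&=\sum_{i=1}^m(y_i-1)(\mathbf{Z}^\dagger\mathbf{U}^{-1}\mathbf{Z})_{ii}.
\end{align*}
Here $\mathbf{Z}^\dagger\mathbf{U}^{-1}\mathbf{Z}=\I-(\I+\mathbf{Z}^\dagger\mathbf{Z})^{-1}$. Let $\delta_i\in[0,1]$ be the mean of the $i$th diagonal entry of $(\I+\mathbf{Z}^\dagger\mathbf{Z})^{-1}$, so that $\sum_i\delta_i=\delta$. Taking expectations yields
\begin{equation}\label{eq:tangent}
F(\mathbf{x})-F(\mathbf{w})\le\sum_{i=1}^m(y_i-1)(1-\delta_i).
\end{equation}
The right side is at most $\sum_iy_i-m+\delta$, which is at most $\delta$ by \eqref{eq:simplex}. Lemma \ref{lem:relax} completes the proof.
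\end{IEEEproof}

\begin{rmk}
Inequality \eqref{eq:simplex} indicates the optimal design. Its first step is tight when the strongest users are selected, and its last step is tight when their pilots are orthogonal and the others are silent. Its middle step is tight when each selected user spends its whole budget with $t_k=1/\sqrt{m\ell}$, and this fixes the power split.
\end{rmk}

\section{Throughput Lower Bound}\label{sec:lower}
We now evaluate the design of \cite{YFZ} and compare it with the upper bound.

\subsection{Pilot Design}
Call a design \emph{orthogonal} if users $1,\dots,m$ have mutually orthogonal pilots and $\gamma_k=\gamma_k'=0$ for $k>m$. Such pilots exist because $m\le n$, and they are the output of \cite[Algorithm 1]{YFZ}. For an orthogonal design, $\mathbf{M}$ is diagonal with entries $1/(1+p_k)$. Up to the order of the eigenvalues, we therefore have
\begin{equation}\label{eq:orth}
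\lambda_k=\frac{q_kp_k}{1+p_k}\quad(k\le m),\qquad \sigma^2=1+\sum_{k=1}^m t_k .
\end{equation}

\subsection{Choice of $\{\gamma_k\}$ and $\{\gamma_k'\}$}
Let $R^\circ$ be the throughput of the orthogonal design in which every user $k\le m$ takes $\gamma_k=\gamma$ and $\gamma_k'=\gamma'$, where
\begin{equation}\label{eq:gamma}
\gamma=\frac{1}{\alpha\Bigl(1+\sqrt{\frac{(1-\alpha)T}{m}}\Bigr)},\qquad
\gamma'=\frac{1-\alpha\gamma}{1-\alpha}.
\end{equation}

\begin{lem}\label{lem:lower}
$R^\circ\ge(1-\alpha)\bigl(F(\mathbf{w})-2\sqrt{m\kappa}/E_m\bigr)$.
\end{lem}
\begin{IEEEproof}
For $k\le m$, \eqref{eq:gamma} gives $p_k=E_k\sqrt{m/\kappa}$ and $q_k=E_k/\sqrt{\ell\kappa}$. Hence $t_k\le q_k/p_k=1/\sqrt{m\ell}$, and so $\sigma^2\le1+\sqrt{m/\ell}=\sqrt{\kappa/\ell}$. Since $E_k\ge p_k\ge p_m$,
\begin{equation*}
\frac{\lambda_k}{\sigma^2}\ge\frac{E_k}{\kappa}\,\frac{p_k}{1+p_k}
=w_k\,\frac{E_k}{1+E_k}\,\frac{p_k}{1+p_k}\ge\frac{w_k}{(1+1/p_m)^2}.
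\end{equation*}
By \eqref{eq:R} and \eqref{eq:scale}, $R^\circ/(1-\alpha)\ge F(\mathbf{w})-2m/p_m$, as claimed.
\end{IEEEproof}

\subsection{Asymptotic Analysis}
We arrive at \cite[Theorem 4]{YFZ}, together with an explicit error bound.

\begin{thm}\label{thm:main}
Let $N\ge m$. It is asymptotically optimal to give orthogonal pilots and the power coefficients \eqref{eq:gamma} to the $m=\min\{K,\alpha T\}$ users with the largest $d_k$, and to set $\gamma_k=\gamma_k'=0$ for all other users. More precisely,
\begin{equation}\label{eq:gap}
0\le R^*-R^\circ\le(1-\alpha)\Bigl(\delta+\frac{2\sqrt{m\kappa}}{E_m}\Bigr)
\end{equation}
at every SNR, and the right side tends to zero as $\rho_0\to\infty$.
\end{thm}
\begin{IEEEproof}
Theorem \ref{thm:upper} and Lemma \ref{lem:lower} give \eqref{eq:gap}. Since $N\ge m$, the smallest eigenvalue $\mu$ of $\mathbf{G}^\dagger\mathbf{G}$ is positive almost surely. As $\rho_0\to\infty$, both $E_m$ and $w_m$ tend to infinity. Hence $\delta\le\E[m/(1+w_m\mu)]\to0$ by bounded convergence.
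\end{IEEEproof}

\begin{rmk}
For $N>m$, the inverse Wishart mean $\E(\mathbf{G}^\dagger\mathbf{G})^{-1}=\I/(N-m)$ \cite{TV} gives $\delta\le m\kappa/((N-m)E_m)$. The gap is then $O(1/\rho_0)$, with a constant that does not depend on the silent users.
\end{rmk}

The same inequalities show that there is essentially no other optimal design. Appendix \ref{app:unique} obtains this by examining when they are tight.

\begin{thm}\label{thm:unique}
Let $N\ge m$. Every asymptotically optimal family of designs has the following properties as $\rho_0\to\infty$.
\begin{itemize}
\item[1)] Eventually $d_{k_i}=d_i$ for all $i\le m$, so $\mathcal{S}$ consists of $m$ strongest users.
\item[2)] For the users in $\mathcal{S}$, $\gamma_k\to\gamma$ and $\gamma_k'\to\gamma'$, and the normalized inner products of distinct pilots tend to zero.
\item[3)] For the users outside $\mathcal{S}$, $\rho_0\gamma_k\to0$ and $\rho_0\gamma_k'\to0$.
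\end{itemize}
\end{thm}

\section{Throughput Optimization with Few Antennas}\label{sec:few}
In this section, we determine what remains of Theorem \ref{thm:main} without the assumption $N\ge m$.

\subsection{Optimal Pilot Design}
Orthogonal pilots for the $m$ strongest users always suffice, provided that their power coefficients are optimized, with zero allowed.

\begin{thm}\label{thm:anyN}
For every $N$, there is an asymptotically optimal family of orthogonal designs.
\end{thm}
\begin{IEEEproof}
Let $\rho_0$ be so large that $\epsilon=E_m^{-1/2}<1$. Given any design, form the orthogonal design with
\begin{equation*}
\tilde p_i=(1-\epsilon)p_{k_i}+\epsilon E_i,\qquad \tilde q_i=(1-\epsilon)q_{k_i},\qquad i\le m .
\end{equation*}
It satisfies \eqref{eq:budget} because $E_{k_i}\le E_i$. Since $\tilde q_i/(1+\tilde p_i)\le t_{k_i}$, its noise power is at most $\sigma^2$, by \eqref{eq:orth} and Lemma \ref{lem:relax}. Since $\tilde p_i\ge1/\epsilon$, its eigenvalues satisfy $\tilde\lambda_i\ge\frac{1-\epsilon}{1+\epsilon}q_{k_i}$. By \eqref{eq:scale} and Lemma \ref{lem:relax}, its throughput is at least $R-(1-\alpha)m\log\frac{1+\epsilon}{1-\epsilon}$. This loss does not depend on the given design, and it tends to zero.
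\end{IEEEproof}

\subsection{Optimality of the Power Split}
The explicit coefficients are more delicate. Appendix \ref{app:few} proves the following characterization.

\begin{thm}\label{thm:few}
Let $N<m$. The orthogonal design with the coefficients \eqref{eq:gamma} is asymptotically optimal if and only if $d_1=d_m$.
\end{thm}

\begin{rmk}
Thus \cite[Theorem 4]{YFZ} holds in full precisely when $N\ge m$ or $d_1=d_m$. In the remaining case, the users compete for fewer than $m$ spatial dimensions, and it pays to raise the data power of the strongest user and lower that of user $m$.
\end{rmk}

\section{Conclusions}\label{sec:con}
We gave an elementary proof of the high-SNR optimal training design of \cite{YFZ}. The proof rests on the linear inequality \eqref{eq:simplex}, which holds for all pilots and powers and yields the explicit gap \eqref{eq:gap}. We also established asymptotic uniqueness and identified the exact range of validity of the power split. An explicit optimal split for $N<m$ with unequal large-scale fading is left for future work.

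\appendices
\section{Proof of Theorem \ref{thm:unique}}\label{app:unique}
It suffices to show that every sequence of SNRs tending to infinity has a subsequence along which the claims hold. By \eqref{eq:simplex}, we may therefore assume that $\mathcal{S}$ is constant and that $\mathbf{y}\to\bar{\mathbf{y}}$, with $\sum_i\bar y_i\le m$.

We first identify $\bar{\mathbf{y}}$. With $\mathbf{U}$ and $\mathbf{V}$ as in the proof of Theorem \ref{thm:upper},
\begin{equation*}
\frac{|\mathbf{V}|}{|\mathbf{U}|}
=\frac{|\diag(\mathbf{w})^{-1}+\diag(\mathbf{y})\mathbf{G}^\dagger\mathbf{G}|}{|\diag(\mathbf{w})^{-1}+\mathbf{G}^\dagger\mathbf{G}|}
\to\prod_{i=1}^m\bar y_i
\end{equation*}
almost surely. The ratio is at most $m^m$ because $y_i\le m$, so its mean has the same limit. By Jensen's inequality, $F(\mathbf{x})-F(\mathbf{w})\le\log\E[|\mathbf{V}|/|\mathbf{U}|]$. By asymptotic optimality and Lemmas \ref{lem:relax} and \ref{lem:lower}, the left side is at least $-o(1)$. Hence $\prod_i\bar y_i\ge1$, and the inequality of arithmetic and geometric means forces $\bar y_i=1$ for all $i$.

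It follows that $\sigma^2=q_{k_1}/(y_1w_1)\le\kappa/(\ell y_1)$ is bounded, and so is each $t_k\le\sigma^2$. Written out in full, \eqref{eq:simplex} is the chain
\begin{align*}
\sigma^2\sum_{i=1}^m y_i&=\sum_{i=1}^m\frac{q_{k_i}}{w_i}
\overset{\rm(a)}{\le}\sum_{k\in\mathcal{S}}\frac{q_k}{w_k}
\overset{\rm(b)}{\le}\sum_{k\in\mathcal{S}}\frac{\kappa t_k}{1+\ell t_k}\\
&\overset{\rm(c)}{\le}\sum_{k\in\mathcal{S}}(1+mt_k)
\overset{\rm(d)}{\le}\sum_{k\in\mathcal{S}}(1+mM_{kk}q_k)
\overset{\rm(e)}{\le}m\sigma^2 .
\end{align*}
Its two ends differ by $o(1)$. Each step holds term by term, so the slack in every term tends to zero.

Since $q_{k_i}/w_i=\sigma^2y_i\ge1-o(1)$, step (a) gives $w_i/w_{k_i}\to1$. This means that $d_{k_i}=d_i$, which is claim 1.

Let $k\in\mathcal{S}$. Step (c) and \eqref{eq:square} give $t_k\to1/\sqrt{m\ell}$. As $q_k/w_k=\kappa t_k(1+p_k)/(1+E_k)$, step (b) then gives
\begin{equation*}
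\frac{1+p_k}{1+E_k}\to\frac1{1+\sqrt{\ell/m}}=\alpha\gamma .
\end{equation*}
Therefore $\alpha\gamma_k=p_k/E_k\to\alpha\gamma$, and $(1-\alpha)\gamma_k'=\ell t_k(1+p_k)/E_k\to1-\alpha\gamma$.

Next, let $\mathbf{J}=\mathbf{M}^{-1}=\I+\mathbf{AA}^\dagger$. Step (d) gives $M_{kk}J_{kk}\to1$. For $j\ne k$, let $\mathbf{u}$ have $u_k=1$, $u_j=-J_{jk}/J_{jj}$, and all other entries zero. By the Cauchy--Schwarz inequality,
\begin{equation*}
1\le M_{kk}\,\mathbf{u}^\dagger\mathbf{J}\mathbf{u}
=M_{kk}J_{kk}\Bigl(1-\frac{|J_{jk}|^2}{J_{jj}J_{kk}}\Bigr).
\end{equation*}
Let $\mathbf{c}_j$ be row $j$ of $\mathbf{A}$ divided by $\sqrt{1+p_j}$. The last display shows that $\mathbf{c}_j\mathbf{c}_k^\dagger\to0$ for $k\in\mathcal{S}$ and $j\neq k$. Also $\|\mathbf{c}_k\|\to1$, because $p_k\to\infty$. This completes claim 2.

Finally, suppose that there is a user $j\notin\mathcal{S}$. Then $m=n$, so the vectors $\mathbf{c}_k$, $k\in\mathcal{S}$, form a basis of $\mathbb{C}^n$ whose Gram matrix tends to $\I$. Hence $\mathbf{c}_j\to\mathbf{0}$, that is, $p_j\to0$. By \eqref{eq:CS} and step (e), $q_j\le(1+p_j)M_{jj}q_j\to0$. This is claim 3.

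\section{Proof of Theorem \ref{thm:few}}\label{app:few}
Suppose that $d_1=d_m$. Then the $\delta_i$ are equal by symmetry, so \eqref{eq:simplex} and \eqref{eq:tangent} give $F(\mathbf{x})\le F(\mathbf{w})$. Lemmas \ref{lem:relax} and \ref{lem:lower} now show that $R^*-R^\circ\to0$.

Suppose instead that $d_1>d_m$. For a fixed $\mathbf{v}$ near $\mathbf{v}^\circ=(\gamma',\dots,\gamma')$, let $R_{\mathbf{v}}$ be the throughput of the orthogonal design with $\gamma_k'=v_k$ and $\gamma_k=(1-(1-\alpha)v_k)/\alpha$. By \eqref{eq:orth}, as $\rho_0\to\infty$,
\begin{equation*}
\frac{\lambda_k}{\rho_0}\to v_kd_k^2,\qquad
\sigma^2\to s(\mathbf{v})\triangleq1+\sum_{k=1}^m\frac{v_k}{n\gamma_k}.
\end{equation*}
Let $\mathbf{g}_k$ be column $k$ of $\mathbf{G}$. The matrix $\mathbf{P}(\mathbf{v})=\sum_{k\le m}v_kd_k^2\mathbf{g}_k\mathbf{g}_k^\dagger$ is almost surely invertible, since $N<m$. The values $\lambda_k/\sigma^2$ for $\mathbf{v}$ and for $\mathbf{v}^\circ$ are within constant factors of each other, so bounded convergence gives
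\begin{equation*}
\frac{R_{\mathbf{v}}-R^\circ}{1-\alpha}\to\Delta(\mathbf{v})\triangleq
\E\log\frac{|\mathbf{P}(\mathbf{v})|}{|\mathbf{P}(\mathbf{v}^\circ)|}-N\log\frac{s(\mathbf{v})}{s(\mathbf{v}^\circ)} .
\end{equation*}

We differentiate $\Delta$ at $\mathbf{v}^\circ$ in the direction $(1,0,\dots,0,-1)$. The term involving $s$ contributes zero by symmetry. The partial derivative of $\log|\mathbf{P}(\mathbf{v})|$ in $v_k$ is $d_k^2\mathbf{g}_k^\dagger\mathbf{P}(\mathbf{v})^{-1}\mathbf{g}_k\in[0,1/v_k]$, so we may differentiate under the expectation. By the Sherman--Morrison formula, the directional derivative is $(\theta_1-\theta_m)/\gamma'$, where
\begin{align*}
\theta_1&=\E\,\phi\bigl(d_1^2\,\mathbf{g}_1^\dagger(\mathbf{C}+d_m^2\mathbf{g}_m\mathbf{g}_m^\dagger)^{-1}\mathbf{g}_1\bigr),\\
\theta_m&=\E\,\phi\bigl(d_m^2\,\mathbf{g}_1^\dagger(\mathbf{C}+d_1^2\mathbf{g}_m\mathbf{g}_m^\dagger)^{-1}\mathbf{g}_1\bigr).
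\end{align*}
Here $\phi(u)=u/(1+u)$ and $\mathbf{C}=\sum_{1<j<m}d_j^2\mathbf{g}_j\mathbf{g}_j^\dagger$. In $\theta_m$ we have exchanged the identically distributed vectors $\mathbf{g}_1$ and $\mathbf{g}_m$. The inverses exist almost surely because $m-1\ge N$.

Since $d_1>d_m$, the argument of $\phi$ is almost surely strictly larger in the first line, so $\theta_1>\theta_m$. As $\Delta(\mathbf{v}^\circ)=0$, some $\mathbf{v}$ has $\Delta(\mathbf{v})>0$. Therefore $\liminf(R^*-R^\circ)\ge(1-\alpha)\Delta(\mathbf{v})>0$.

\end{document}
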